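\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\SLE}{{\rm SLE}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\qdist}{\mathfrak d}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\giv}{\,|\,}

\begin{document}

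\title[LQG geodesics are not $\SLE$s: a short proof]{A short proof that Liouville quantum gravity geodesics are not Schramm-Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miller and Qian that a Liouville quantum gravity (LQG) geodesic between two fixed points and a whole-plane $\SLE_\kappa$ have mutually singular laws. It covers every $\kappa>0$ and every metric satisfying their hypotheses. We show that the two curves already differ at their starting point: at distance $r$ from it, $\SLE_\kappa$ backtracks by a positive power of $\log r^{-1}$ for arbitrarily small $r$, and a geodesic does not.
\end{abstract}
\maketitle

\section{Introduction}

Let $h$ be a whole-plane Gaussian free field (GFF) with average zero on the unit circle, let $\gamma\in(0,2]$, and put $Q=2/\gamma+\gamma/2$. Liouville quantum gravity (LQG) is the random geometry obtained, formally, by multiplying the Euclidean metric tensor by $e^{\gamma h}$. Its distance function was constructed for $\gamma=\sqrt{8/3}$ in a series of papers beginning with \cite{ms}, and for $\gamma\in(0,2)$ in \cite{dddf,gmunique}. The conformal invariance and Markov property of the GFF suggested that its geodesics might be Schramm-Loewner evolutions ($\SLE$). Miller and Qian \cite{mq} showed that they are not, and the aim of this note is to simplify the proof of their theorem.

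We work under their hypotheses \cite[Assumption~1.1]{mq}. Write $B(z,r)$ for open Euclidean balls and $B_h(z,r)$ for open balls of the metric $\qdist_h$.

\begin{assumption}
\label{asump:main}
The metric $\qdist_h$ on $\C$ is a measurable function of $h$, induces the Euclidean topology, and has the following properties.
\begin{enumerate}[(i)]
\item\label{it:local} Each closed ball $\ol{B_h(z,r)}$ is a local set of $h$.
\item\label{it:scale} For some $\beta>0$, adding any constant $C$ to $h$ multiplies $\qdist_h$ by $e^{\beta C}$.
\item\label{it:affine} If $\varphi(w)=z+rw$ with $z \in \C$ and $r>0$, then $\qdist_{h\circ\varphi+Q\log r}=\qdist_h(\varphi(\cdot),\varphi(\cdot))$.
\end{enumerate}
\end{assumption}

As in \cite{mq}, we use~\eqref{it:scale} to change the circle on which the field is normalized, so $C$ may depend on $h$. A \emph{geodesic} is a non-constant path $\eta$ which can be parameterized so that $\qdist_h(\eta(s),\eta(t))=|t-s|$ for all $s,t$.

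For a curve $\eta$ starting from $x\in\C$, let $\omega_\eta(r)$ be the farthest that it gets from $x$ before its last visit to $\ol{B(x,r)}$, and let $\Lambda(\eta)$ be its \emph{backtracking exponent}:
\begin{gather*}
\omega_\eta(r)=\sup\{|\eta(s)-x| : s\le t,\ |\eta(t)-x|\le r\},\\
\Lambda(\eta)=\limsup_{r\to0}\frac{\log(\omega_\eta(r)/r)}{\log\log r^{-1}}.
\end{gather*}
Since $\omega_\eta$ is monotone, the $\limsup$ can be taken along $r=e^{-k}$, $k\in\N$. Thus $\Lambda$ is a Borel function of the unparameterized curve. It is non-negative on non-constant curves.

\begin{theorem}
\label{thm:main}
Let $\qdist_h$ satisfy Assumption~\ref{asump:main} and fix distinct $x,y\in\C$.
\begin{enumerate}[(a)]
\item Almost surely, every $\qdist_h$-geodesic $\eta$ starting from $x$ has $\Lambda(\eta)=0$.
\item For every $\kappa>0$, a whole-plane $\SLE_\kappa$ curve $\eta$ from $x$ to $y$ a.s.\ has $\Lambda(\eta)>0$.
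\end{enumerate}
In particular, for every $\kappa>0$, the geodesic from $x$ to $y$ and the whole-plane $\SLE_\kappa$ from $x$ to $y$ have mutually singular laws.
\end{theorem}

The last assertion is \cite[Theorem~1.3]{mq}. The geodesic from $x$ to $y$ is a.s.\ unique \cite[Theorem~1.2]{mq}, but we do not need this, because (a) covers all geodesics from $x$ at once. The regularity estimate \cite[Theorem~1.4]{mq} also follows from our argument in a few lines (Remark~\ref{rem:regularity}). We do not revisit the conformal removability theorem of \cite{mq}, or the variants with endpoints on the boundary of a domain which are mentioned there.

The only earlier proof that we know of is the original one. We keep its guiding idea: because of shortcuts, repeated crossings of an annulus are superpolynomially unlikely for a geodesic, while for $\SLE$ they are only polynomially unlikely. We make three changes.

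First, we only use annuli centered at $x$. A curve from $x$ to $y$ has to leave such an annulus, so a single return towards $x$ already gives three crossings. In \cite[Appendix~A]{mq}, crossings are produced in the bulk by steering $\SLE$ through a thin tube with fine harmonic measure estimates. This is then iterated along the curve and transferred from chordal to whole-plane $\SLE$. Here one submartingale produces the return, for all $\kappa$ at once, and the attempts at different scales are exactly independent.

Second, the dependence between scales of the GFF is handled by a H\"older inequality for Gaussian vectors, whose hypothesis follows from the Poincar\'e inequality. This replaces the exploration of good scales and the Radon-Nikodym estimates of \cite[Section~4.1]{mq}, which also underlie the later general formulation \cite[Lemma~3.1]{gmlocal}.

Third, the shortcut argument is reduced to the single inequality~\eqref{eqn:sum}, so that scales need not be sorted into good and bad ones.

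The tools themselves are not new. The Gaussian inequality is a form of the Brascamp-Lieb inequality, stated in this way by Chen, Dafnis and Paouris \cite{cdp}. We include a proof in the style of Neveu's proof of hypercontractivity \cite{neveu}. The use of such inequalities to decouple Gaussian fields goes back to \cite{grs,kls}. Our submartingale is a crude relative of the one-point observables of \cite{rs,akl}, and sharp estimates on the backtracking probabilities of chordal and radial $\SLE_\kappa$, $\kappa\le4$, are in \cite{fl}. The behavior of geodesics near a fixed starting point was used in \cite{gps} to prove zero-one laws. We will not need the estimates of these papers.

\subsection*{Outline}
Section~\ref{sec:prelim} collects background and states the $\SLE$ estimate, Proposition~\ref{prop:sle}: backtracking across $n$ scales has probability at least $e^{-Cn}$. In Section~\ref{sec:regularity} we show that for geodesics this probability decays faster than any exponential, and deduce Theorem~\ref{thm:main} from the two Borel-Cantelli lemmas. Appendix~\ref{sec:sle} contains the proof of Proposition~\ref{prop:sle}.

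\section{Preliminaries}
\label{sec:prelim}

\subsection{The Gaussian free field}

Let $\|\psi\|_\nabla^2=\frac1{2\pi}\int|\nabla\psi|^2$. By the definition of the GFF (see \cite{sheffield}), the variables $(h,f)$, for $f\in C_0^\infty(\C)$ with $\int f=0$, form a centered Gaussian family with
\begin{equation}
\label{eqn:var}
\var[(h,f)]^{1/2}=\sup\Big\{\int f\psi : \psi\in C_0^\infty(\C),\ \|\psi\|_\nabla\le1\Big\}.
\end{equation}
If $h_r(z)$ denotes the average of $h$ on $\partial B(z,r)$, then $h(z+r\,\cdot)-h_r(z)$ has the same law as $h$.

If $K$ is a local set and $V$ is a deterministic open set, then the event $\{K\subseteq V\}$ is conditionally independent of $h$ given $h|_V$ \cite[Lemma~3.9]{ss}. When $K$ is a function of $h$, this event is therefore a.s.\ determined by $h|_V$. For $K=\ol{B_h(u,r)}$, it occurs if $r<\qdist_h(u,\C\setminus V)$ and fails if $r>\qdist_h(u,\C\setminus V)$. So Assumption~\ref{asump:main}\eqref{it:local} implies that, for each $u \in V$,
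\begin{equation}
\label{eqn:local}
\qdist_h(u,\C\setminus V)\text{ is a.s.\ determined by }h|_V.
\end{equation}

\subsection{The Schramm-Loewner evolution}

Let $U$ be $\sqrt\kappa$ times a two-sided Brownian motion; only its increments will matter. The whole-plane Loewner equation
\begin{equation}
\label{eqn:loewner}
\partial_tg_t(z)=g_t(z)\frac{e^{iU_t}+g_t(z)}{e^{iU_t}-g_t(z)},\qquad \lim_{t\to-\infty}e^tg_t(z)=z,
\end{equation}
defines increasing compact sets $K_t\ni0$ and conformal maps $g_t\colon\C\setminus K_t\to\C\setminus\ol\D$ with $g_t(z)\sim e^{-t}z$ at $\infty$. There is a.s.\ a curve $\eta$ with $\eta(-\infty)=0$ such that $\C\setminus K_t$ is the unbounded component of $\C\setminus\eta([-\infty,t])$ for all $t$ (see \cite{rs,lsw,lawler}). This curve is whole-plane $\SLE_\kappa$ from $0$ to $\infty$. Its image under a M\"obius map taking $0,\infty$ to $x,y$ is whole-plane $\SLE_\kappa$ from $x$ to $y$.

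The following estimate is proved in Appendix~\ref{sec:sle}.

\begin{proposition}
\label{prop:sle}
For each $\kappa>0$ there is a constant $C>0$ with the following property. For all $s\in\R$ and $n\in\N$ there is an event $E(s,n)$, determined by $(U_{s+t}-U_s)_{0\le t\le Cn}$ and of probability at least $e^{-Cn}$, on which there are times $t_1<t_2$ with
\[ |\eta(t_1)|=e^{s+n}\quad\text{and}\quad|\eta(t_2)|\le e^{s+3}.\]
\end{proposition}

\subsection{Distortion estimates}

Recall Koebe's $1/4$ theorem: the image of $B(w,r)$ under a univalent map $f$ contains $B(f(w),r|f'(w)|/4)$.

\begin{lemma}
\label{lem:distortion}
Let $z\notin K_t$, $Y=\log|g_t(z)|$ and $\Upsilon=|g_t(z)/g_t'(z)|\sinh Y$. Then
\begin{enumerate}[(a)]
\item $\max_{w\in K_t}|w|\ge e^t$ and $|z|\le4e^{t+Y}$;
\item if $Y\le1$, then $\Upsilon/5\le\dist(z,K_t)\le2\Upsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K_t\subseteq\ol{B(0,r)}$, the Schwarz lemma for $w\mapsto1/g_t(r/w)$ gives $e^t\le r$. The map $w\mapsto1/g_t^{-1}(e^Y/w)$ is univalent on $\D$, fixes $0$ with derivative $e^{-t-Y}$, and omits $1/z$. Koebe's theorem then gives the rest of (a).

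For (b), note that $Y\le\sinh Y\le 6Y/5$. The lower bound is Koebe's theorem for $g_t^{-1}\circ\exp$, which is univalent on $B(\log g_t(z),Y)$. A branch of $\log g_t$ maps $B(z,\dist(z,K_t))$ into the right half-plane, so the Schwarz lemma gives $|g_t'(z)/g_t(z)|\le2Y/\dist(z,K_t)$. This proves the upper bound.
\end{proof}

\subsection{A Gaussian H\"older inequality}

The next lemma is a special case of \cite[Theorem~1(i)]{cdp}.

\begin{lemma}
\label{lem:holder}
Let $H_1,\dots,H_n$ be subspaces of a finite-dimensional linear space of centered Gaussian variables. Suppose that, for some $p\ge1$,
\begin{equation}
\label{eqn:orth}
\var\Big[\sum_j\xi_j\Big]\le p\sum_j\var[\xi_j]\quad\text{whenever } \xi_j\in H_j\text{ for all }j.
\end{equation}
If each $F_j$ is $\sigma(H_j)$-measurable and lies between two positive constants, then $\E[\prod_jF_j]\le\prod_j\E[F_j^p]^{1/p}$.
\end{lemma}
\begin{proof}
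Identify the Gaussian space isometrically with $\R^d$ through $u\mapsto u\cdot B_1$, where $B$ is a standard Brownian motion in $\R^d$. Then $F_j$ depends only on the projection of $B$ onto $H_j$. It\^o's representation theorem, applied to this projection, gives a predictable $H_j$-valued process $u_j$ with
\[ F_j^p=\E[F_j^p]\exp\Big(\int_0^1u_j\cdot dB-\frac12\int_0^1|u_j|^2dt\Big).\]
Put $u=p^{-1}\sum_ju_j$. By~\eqref{eqn:orth} we have $|u|^2\le p^{-1}\sum_j|u_j|^2$, so
\[ \prod_j\frac{F_j}{\E[F_j^p]^{1/p}}\le\exp\Big(\int_0^1u\cdot dB-\frac12\int_0^1|u|^2dt\Big).\]
The right side has expectation at most $1$.
\end{proof}

\section{Regularity}
\label{sec:regularity}

Let $A=\{w:e^{-1/2}<|w|<e^{1/2}\}$. In the first two subsections we fix $z\in\C$ and $r>0$ and write, for $j\in\N$,
\[ r_j=e^jr,\qquad A_j=z+r_jA,\qquad S_j=\partial B(z,r_j).\]
The annuli $A_j$ are disjoint and $S_j\subseteq A_j$. Let $\CG_j$ be the completed $\sigma$-algebra generated by $h|_{A_j}$ modulo additive constant, that is, by the variables $(h,f)$ with $f\in C_0^\infty(A_j)$ and $\int f=0$.

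\subsection{Decoupling the scales}

\begin{proposition}
\label{prop:decouple}
There is a universal constant $p\ge1$ such that, for all $n \in \N$,
\[ \E\Big[\prod_{j=1}^nF_j\Big]\le\prod_{j=1}^n\E[F_j^p]^{1/p}\]
whenever each $F_j$ is $\CG_j$-measurable and lies between two positive constants.
\end{proposition}
\begin{proof}
By martingale convergence we may assume that each $F_j$ depends on finitely many of the variables generating $\CG_j$. By Lemma~\ref{lem:holder}, it is then enough to check~\eqref{eqn:orth} for $\xi_j=(h,f_j)$, where $f_j\in C_0^\infty(A_j)$ and $\int f_j=0$.

Let $A'=\{w:e^{-1}<|w|<e\}$ and $A_j'=z+r_jA'$, and fix $\chi\in C_0^\infty(A')$ equal to $1$ on $A$. Given $\psi\in C_0^\infty(\C)$ with $\|\psi\|_\nabla\le1$, let $c_j$ be its mean on $A_j'$ and set $\psi_j=(\psi-c_j)\,\chi((\cdot-z)/r_j)$. The Poincar\'e inequality on $A'$ and the scale invariance of the Dirichlet energy bound $\|\psi_j\|_\nabla^2$ by a universal constant times $\int_{A_j'}|\nabla\psi|^2$. No point lies in more than two of the $A_j'$, so $\sum_j\|\psi_j\|_\nabla^2\le p$ for a universal $p \geq 1$. Since $\int f_j\psi=\int f_j\psi_j$, we get from~\eqref{eqn:var} and Cauchy-Schwarz that
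\[ \int\Big(\sum_jf_j\Big)\psi\le\sum_j\var[\xi_j]^{1/2}\|\psi_j\|_\nabla\le\Big(p\sum_j\var[\xi_j]\Big)^{1/2}.\]
Taking the supremum over $\psi$ gives~\eqref{eqn:orth}.
\end{proof}

\subsection{Annulus estimates}

Say that a curve $\eta$ makes \emph{three crossings} of $B(z,R)\setminus\ol{B(z,r)}$ if there are times $t_0<t_1<t_2<t_3$ at which it lies alternately in $\ol{B(z,r)}$ and outside $B(z,R)$, beginning with either.

\begin{proposition}
\label{prop:crossings}
For each $b>0$ there is a constant $c(b)$, not depending on $z$ or $r$, such that the following holds for all $n\in\N$. Outside an event of probability at most $c(b)e^{-bn}$, no $\qdist_h$-geodesic makes three crossings of $B(z,r_{n+1})\setminus\ol{B(z,r)}$.
\end{proposition}

As in \cite{mq,gmlocal}, we compare distances around and across each annulus. Let $\rho_j=\qdist_h(S_j,\C\setminus A_j)$. Let $N_j$ be the smallest $N\in\N$ such that, when $S_j$ is cut into $N$ equal closed arcs starting from $z+r_j$, every arc has $\qdist_h$-diameter less than $\rho_j$. Since $\qdist_h$ induces the Euclidean topology, compactness gives $\rho_j>0$ and $N_j<\infty$. By the triangle inequality, the $\qdist_h$-diameter of $S_j$ is at most $N_j\rho_j$.

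\begin{lemma}
\label{lem:shortcut}
Each $N_j$ is $\CG_j$-measurable, and its law does not depend on $j$, $z$ or $r$. If some geodesic makes three crossings of $B(z,r_{n+1})\setminus\ol{B(z,r)}$, then
\begin{equation}
\label{eqn:sum}
\sum_{j=1}^n\frac1{N_j}\le1.
\end{equation}
\end{lemma}
\begin{proof}
Define $\rho$ and $N$ in the same way for the unit circle and the annulus $A$. Apply~\eqref{eqn:local} with $V=A$ and $V=A\setminus\{v\}$, for $u \neq v$ in a countable dense subset of $\partial\D$. This shows that $h|_A$ determines $\rho$ and the function $\min(\qdist_h,\rho)$ on $\partial\D\times\partial\D$. Hence $N=\Phi(h|_A)$ a.s.\ for a measurable function $\Phi$.

The field $h^j=h(z+r_j\,\cdot)-h_{r_j}(z)$ has the law of $h$. By Assumption~\ref{asump:main}\eqref{it:scale} and~\eqref{it:affine}, its metric is a multiple of $\qdist_h(z+r_j\,\cdot,z+r_j\,\cdot)$. Multiplying the metric by a constant does not change $N$, so $N_j=\Phi(h^j|_A)$ a.s. Finally, $h^j|_A$ is $\CG_j$-measurable because $S_j\subseteq A_j$. This proves the first claim.

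Now let $\eta$ be a unit-speed geodesic which makes three crossings, with times $t_0<t_1<t_2<t_3$, and put $L=t_2-t_1$. For each $j \leq n$, it hits $S_j$ during $(t_1,t_2)$ and then needs time at least $\rho_j$ to leave $A_j$, which it does before $t_2$. The $A_j$ are disjoint, so $\sum_{j=1}^n\rho_j\le L$. The geodesic also hits $S_j$ before $t_1$ and after $t_2$, so $L\le N_j\rho_j$. Therefore $\sum_j1/N_j\le\sum_j\rho_j/L\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crossings}]
For $\lambda>0$, Markov's inequality and Proposition~\ref{prop:decouple} give
\[ \p\Big[\sum_{j=1}^n\frac1{N_j}\le1\Big]\le e^\lambda\,\E\Big[\prod_{j=1}^ne^{-\lambda/N_j}\Big]\le e^\lambda\,\E\big[e^{-p\lambda/N_1}\big]^{n/p}.\]
Since $N_1<\infty$ a.s., we can choose $\lambda$ so that $\E[e^{-p\lambda/N_1}]\le e^{-pb}$. By Lemma~\ref{lem:shortcut}, the proposition holds with $c(b)=e^\lambda$.
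\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part (a)]
Fix $\delta>0$. For $k\ge2$, apply Proposition~\ref{prop:crossings} with $z=x$, $r=e^{-k}$, $n=\lceil\delta\log k\rceil$ and $b=2/\delta$. The outer radius of the annulus is at most $R_k=e^2k^\delta e^{-k}$, and the exceptional probability is $O(k^{-2})$. By the first Borel-Cantelli lemma, a.s.\ for all large $k$ no geodesic makes three crossings of $B(x,R_k)\setminus\ol{B(x,e^{-k})}$.

Let $\eta$ be a geodesic from $x$. For large $k$ it ends outside $B(x,R_k)$, so $\omega_\eta(e^{-k})>R_k$ would give three crossings: out, back, and out again. Hence $\omega_\eta(e^{-k})\le R_k$ for all large $k$, and $\Lambda(\eta)\le\delta$. Now let $\delta\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $C$ be as in Proposition~\ref{prop:sle}, and for $k \geq e^C$ put $n_k=\lfloor C^{-1}\log k\rfloor$. The event $E(-k^2,n_k)$ has probability at least $1/k$ and depends only on the increments of $U$ on $[-k^2,-k^2+\log k]$. These intervals are disjoint. By the second Borel-Cantelli lemma, infinitely many of the events occur a.s.

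Let $\eta$ be the $\SLE_\kappa$ from $0$ to $\infty$ and let $\varphi$ be a M\"obius map taking $0,\infty$ to $x,y$. Choose $L$ so that $|w|/L\le|\varphi(w)-x|\le L|w|$ for $w$ near $0$. If $k$ is large and $E(-k^2,n_k)$ occurs, then
\[ \omega_{\varphi\circ\eta}(r)/r\ge L^{-2}e^{n_k-3}\quad\text{for } r=Le^{3-k^2}.\]
For these radii $\log\log r^{-1}\sim2\log k$, so $\Lambda(\varphi\circ\eta)\ge1/(2C)$ a.s.
\end{proof}

\begin{remark}
\label{rem:regularity}
Proposition~\ref{prop:crossings} also yields \cite[Theorem~1.4]{mq}, by the same union bound as there: a.s., for every geodesic $\eta$ and every $\delta\in(0,1)$, the Euclidean diameter of $\eta([s,t])$ is at most $C(\delta,\eta)|\eta(t)-\eta(s)|^{1-\delta}$ for all $s<t$.

Indeed, take $\delta$ rational, $r=2e^{-k}$, $n=\lceil\delta k\rceil$ and $b=3/\delta$. Almost surely, for all large $k$ and all $z\in e^{-k}\Z^2\cap B(0,k)$, no geodesic makes three crossings of $B(z,r_{n+1})\setminus\ol{B(z,r)}$. Suppose that $e^{-k-1}<|\eta(t)-\eta(s)|\le e^{-k}$ with $k$ large. Then $\eta(s),\eta(t)\in\ol{B(z,r)}$ for some such $z$, and an endpoint of $\eta$ lies outside $B(z,r_{n+1})$. So $\eta([s,t])\subseteq B(z,r_{n+1})$, and $r_{n+1}\le2e^2e^{-(1-\delta)k}$. The remaining pairs $s,t$ are absorbed into the constant.
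\end{remark}

\appendix

\section{$\SLE$ backtracks with polynomial probability}
\label{sec:sle}

We now prove Proposition~\ref{prop:sle}. We mark a point $z$ of modulus $O(e^s)$ and keep the driving function nearly constant for time $n$, during which the curve reaches radius $e^{s+n}$. We then show that the distance from $z$ to the curve can still be halved.

Fix $s\in\R$, let $W_t=U_{s+t}-U_s$ for $t\ge0$, and let $(\CF_t)$ be the filtration of $W$. Put $z=g_s^{-1}(-e^{1+iU_s})$ and define continuous real processes $X,Y$ by
\[ g_{s+t}(z)\,e^{-iU_{s+t}}=e^{Y_t+iX_t},\qquad X_0=\pi,\quad Y_0=1.\]
They are defined for as long as $Y$ stays positive. With $D=\cosh Y-\cos X$, equation~\eqref{eqn:loewner} reads $\partial_t\log g_{s+t}(z)=-\coth\frac{Y+iX}2$, that is,
\begin{equation}
\label{eqn:sde}
dX=\frac{\sin X}{D}\,dt-dW,\qquad dY=-\frac{\sinh Y}{D}\,dt.
\end{equation}
In particular $(X,Y)$ is adapted to $(\CF_t)$ and $Y$ is decreasing. Thus $D\le3$, and so
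\begin{equation}
\label{eqn:decay}
Y_t\le e^{-t/3}.
\end{equation}

Let $\Upsilon_t=|g_{s+t}(z)/g_{s+t}'(z)|\sinh Y_t$. By Lemma~\ref{lem:distortion}(b), it is comparable to $\dist(z,K_{s+t})$. Differentiating the Loewner equation in $z$ gives
\[ \partial_t\log\Big|\frac{g_{s+t}'(z)}{g_{s+t}(z)}\Big|=\mathrm{Re}\,\frac1{\cosh(Y+iX)-1}=\frac{\cosh Y\cos X-1}{D^2}.\]
Since $\partial_t\log\sinh Y=-\cosh Y/D$, it follows that
\begin{equation}
\label{eqn:upsilon}
\Upsilon_t=\Upsilon_0e^{-I_t},\quad\text{where}\quad I_t=\int_0^t\frac{\sinh^2Y_u}{D_u^2}\,du.
\end{equation}

Finally, let $\Theta\in(-\pi,\pi]$ be congruent to $X$ modulo $2\pi$, and put $R=\Theta^2+Y^2$. For $0<Y\le1$ we have $Y^2/2\le\cosh Y-1\le Y^2$ and $2\Theta^2/\pi^2\le1-\cos\Theta\le\Theta^2/2$. Hence
\begin{equation}
\label{eqn:bounds}
R/5\le D\le R\le11,\qquad Y\le\sinh Y\le 6Y/5.
\end{equation}

\begin{lemma}
\label{lem:submart}
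Choose $a>0$ with $2\kappa a^2\ge(22+\kappa)a+6$, and let $m=2\kappa a^2$. Then $M=Y^{2a+1}R^{-a}e^{mI}$ is a local submartingale.
\end{lemma}
\begin{proof}
The function $x\mapsto\dist(x,2\pi\Z)^2-x^2$ is a minimum of affine functions, hence concave. By the It\^o-Tanaka formula, $d(\Theta^2)$ equals $2\Theta\,dX+\kappa\,dt$ plus a non-increasing term. So by~\eqref{eqn:sde} and~\eqref{eqn:bounds}, $R$ has martingale part $-2\Theta\,dW$ and finite variation part at most $(10+\kappa)\,dt$. As the logarithm is concave, the finite variation part of $\log R$ is at most $(10+\kappa)R^{-1}dt$. Also, by~\eqref{eqn:bounds},
\[ d\log Y\ge-6R^{-1}dt\quad\text{and}\quad dI\ge Y^2R^{-2}dt.\]
The martingale part of $\log M$ is $2a\Theta R^{-1}dW$. By It\^o's formula, the finite variation part of $dM/M$ is therefore at least
\[ \Big(\frac{2\kappa a^2\Theta^2+mY^2}{R^2}-\frac{6(2a+1)+(10+\kappa)a}{R}\Big)dt=\frac{2\kappa a^2-(22+\kappa)a-6}{R}\,dt,\]
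which is non-negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sle}]
\emph{Step 1: going out.} Let $G$ be the event that $|W_t|<\pi/4$ for all $t\le n$. Stopping the martingale $e^{2\kappa t}\cos(2W_t)$ at time $n$ or when it first vanishes gives $\p[G]\ge e^{-2\kappa n}$.

On $(0,2\pi)$ the drift of $X$ points towards $\pi$. So for $X$ to travel from $\pi$ to $\pi\pm\pi/2$, the process $W$ must have an increment of size at least $\pi/2$. On $G$ this does not happen by time $n$. Thus $\cos X\le0$ and $-\partial_tY\le\tanh Y\le Y$ on $[0,n]$, so that $Y_n\ge e^{-n}$ on $G$.

\emph{Step 2: coming back.} Define $\eps\in(0,e^{-n})$ by $2e^{3m}\eps=11^{-a}e^{-(2a+1)n}$. On $G$, let
\[ \tau=\inf\{t\ge n: I_t=I_n+3\text{ or }Y_t=\eps\},\]
and set $E(s,n)=G\cap\{I_\tau=I_n+3\}$. By~\eqref{eqn:decay}, $\tau\le3\log\eps^{-1}$. Since $Y^2\le R$, we have $e^{-mI_n}M_t\le e^{3m}Y_t\le e^{3m}$ for $t\in[n,\tau]$. By Step~1, Lemma~\ref{lem:submart} and optional stopping, on $G$,
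\[ 2e^{3m}\eps\le e^{-mI_n}M_n\le\E[e^{-mI_n}M_\tau\giv\CF_n]\le e^{3m}\big(\p[E(s,n)\giv\CF_n]+\eps\big).\]
Hence $\p[E(s,n)]\ge\eps e^{-2\kappa n}$. As $\log\eps^{-1}=O(n)$, there is a constant $C$, depending only on $\kappa$, such that $E(s,n)\in\CF_{Cn}$ and $\p[E(s,n)]\ge e^{-Cn}$.

\emph{Step 3: the curve on $E(s,n)$.} By Lemma~\ref{lem:distortion}(a), $|z|\le4e^{s+1}$ and there is a time $t_1\le s+n$ with $|\eta(t_1)|=e^{s+n}$. By Lemma~\ref{lem:distortion}(b), \eqref{eqn:upsilon} and $e^3>20$,
\[ \dist(z,K_{s+\tau})\le2e^{-3}\Upsilon_n\le\tfrac12\dist(z,K_{s+n})\le\tfrac12|z|.\]
A point of $K_{s+\tau}$ nearest to $z$ thus lies on $\partial K_{s+\tau}$ and outside $K_{s+n}$. It is therefore of the form $\eta(t_2)$ with $t_2>s+n\ge t_1$, and $|\eta(t_2)|\le\frac32|z|\le6e^{s+1}\le e^{s+3}$.
\end{proof}

\end{document}
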